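# Surgery HQFTs without semisimplicity and with 2-type targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev and Virelizier derive a 3-dimensional homotopy quantum field theory (HQFT) with target $K(G,1)$ from a semisimple $G$-modular category. We remove the semisimplicity hypothesis, for every group $G$, and extend the construction to targets with non-trivial $\pi_2$. The main step is an untwisting theorem: the skein module of ribbon graphs with $G$-bundles on their complements is isomorphic to the ordinary skein module of the neutral component.

## 1. Introduction

### Known results

Turaev and Virelizier [TV, Theorem 13.1 and §13.3] associate to a $G$-modular category a surgery invariant of closed 3-manifolds with $G$-bundles, and an HQFT with target $K(G,1)$. Their categories are semisimple. The strongest related results I know are the following.

- For $G=1$, semisimplicity was removed by Lyubashenko [Ly] for closed manifolds, and by De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel [DGGPR] for the TQFT.
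- Virelizier [V1] obtained invariants of closed manifolds with $G$-bundles from ribbon Hopf $G$-coalgebras. For abelian $G$, there are non-semisimple surgery invariants and TQFTs [CGP1, BCGP, GHP, DMW].
- For arbitrary $G$, Costantino, Geer, Haïoun and Patureau-Mirand [CGHP] constructed non-semisimple HQFTs of Turaev–Viro type. Their input is a graded spherical category.
- For 2-type targets, Sözer and Virelizier constructed semisimple state sum HQFTs [SV1] and Kuperberg-type invariants of closed manifolds [SV2].

In September 2026, Gainutdinov, Runkel and Wang [GRW, §1.3] stated as a goal an HQFT based on a non-semisimple $G$-crossed ribbon category, with $G$ possibly non-abelian and infinite. We construct one whenever the components are non-zero finite categories and the neutral component is modular.

### New results

Let $G$ be any discrete group and $k$ an algebraically closed field. Let $\mathcal C$ be a $G$-ribbon category [TV, §4.3], with neutral component $\mathcal B=\mathcal C_1$. Write $X^g=\varphi_g(X)$ for the crossing.

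Call $\mathcal C$ *finite* if $\mathbf 1$ is simple and every $\mathcal C_g$ is a non-zero finite abelian category. Call it *finite $G$-modular* if moreover $\mathcal B$ is modular in the sense of [DGGPR], that is, factorizable. The semisimple such categories are the $G$-modular categories of [TV].

A *$G$-graph* is a $\mathcal C$-coloured ribbon graph with a $G$-bundle on its complement. It is *untwisted* if this is the product bundle. It is *admissible* if every component of the ambient manifold contains an edge with a projective colour. Section 2 defines the skein module $S(M)$ of admissible $G$-graphs and the ordinary admissible skein module $S_{\mathcal B}(M)$. All manifolds are compact and oriented.

**Theorem A.** Let $\mathcal C$ be finite. For every 3-manifold $M$ with empty or untwisted boundary, the natural map $\iota:S_{\mathcal B}(M)\to S(M)$ is an isomorphism.

**Theorem B.** Let $\mathcal C$ be finite, with $\mathcal B$ unimodular and twist non-degenerate (for example, modular). The renormalized Lyubashenko invariant of $\mathcal B$ extends uniquely to an invariant $Z_{\mathcal C}(M,\Gamma)$ of admissible $G$-graphs in closed 3-manifolds that satisfies the skein relations. It yields an invariant $\tau_{\mathcal C}(M,\rho)$ of closed connected 3-manifolds with $G$-bundles. For semisimple $\mathcal C$, this is the invariant of [TV, Theorem 13.1].

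**Theorem C.** Let $\mathcal C$ be finite $G$-modular. Then $Z_{\mathcal C}$ extends to a symmetric monoidal functor $V$ from admissible $G$-cobordisms to finite-dimensional vector spaces. It restricts to the TQFT of [DGGPR] on untwisted cobordisms.

Let $\Sigma$ be a connected $G$-surface of genus $n$, with monodromies $\alpha_i,\beta_i$ along a standard system of loops. Let $U$ be the tensor product of the colours of its marked points. Then
$$
V(\Sigma)\cong \operatorname{Hom}\big(U\otimes \mathcal L_{\alpha_1,\beta_1}\otimes\cdots\otimes \mathcal L_{\alpha_n,\beta_n},\mathbf 1\big)^*,
\qquad
\mathcal L_{\alpha,\beta}=\int^{P\in \operatorname{Proj}\mathcal C_\beta}(P^\alpha)^*\otimes P .
$$

Now let $(\mathcal X,\mathcal Y)$ be a pair of connected CW complexes with $\mathcal Y=K(G,1)$ and $\pi_1\mathcal Y\to\pi_1\mathcal X$ onto. Let $\chi:E=\pi_2(\mathcal X,\mathcal Y)\to G$ be its crossed module. Every connected $\mathcal X$ occurs in such a pair, and so does every crossed module. The crossed module defines a $G$-ribbon category $k[E]$ (Section 7).

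**Theorem D.** A finite $G$-modular category $\mathcal C$ with a $G$-ribbon functor $J:k[E]\to\mathcal C$ determines a homotopy invariant of maps from closed connected 3-manifolds to $\mathcal X$, and an HQFT with target $\mathcal X$. On maps into $\mathcal Y$ they restrict to $\tau_{\mathcal C}$ and $V$. A sphere of class $e\in\pi_2\mathcal X=\ker\chi$ has state space $\operatorname{Hom}(J_e,\mathbf 1)^*$.

If $\mathcal C$ is semisimple, this HQFT is defined on all cobordisms. Otherwise it is defined on those whose components all meet the incoming boundary.

As in [TV] and [DGGPR], the anomaly is resolved by Lagrangians and integer weights. Admissibility restrictions are already needed for $G=1$. Theorems B–D do not cover the categories of [CGP1], whose components have infinitely many simple objects.

**Sources of ideas.** Admissible skein modules come from [CGP2]. Lemmas 1 and 4 adapt standard skein arguments [W, BH, RST]. The splitting in condition (S) below is also used in [CGHP, §1.4]. In the semisimple case, the description of symmetry defects by networks of neutral lines appears in [CRS, CH].

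## 2. Skein modules of $G$-graphs

In Sections 2–4, $k$ may be any commutative ring and $\mathcal C$ any $G$-ribbon category over $k$. Only homogeneous objects are used. Fix a class of objects, called *projective*, that is closed under isomorphisms, duals, the crossing, and tensoring on either side with any object. Assume:

**(S)** For every $g\in G$ there is $X\in\mathcal C_g$ such that $\mathrm{id}_P\otimes \mathrm{ev}_X:P\otimes X^*\otimes X\to P$ has a right inverse for every projective $P$.

We prove Theorem A under this assumption alone. It holds in two cases.

1. $\mathcal C$ is finite, and "projective" has its usual meaning. For $X\ne0$ the map $\mathrm{ev}_X$ is onto. Since $\otimes$ is exact, $\mathrm{id}_P\otimes\mathrm{ev}_X$ is onto, so it splits.
2. $\mathcal C$ is $G$-modular over a ring in the sense of [TV], and all objects are called projective. Take $X$ simple, so that $\dim X$ is invertible. Here every graph may be regarded as admissible, by adding unknots coloured $\mathbf 1$.

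### Strictness

We may assume that the crossing is a strict right action that strictly preserves tensor products and duality. To arrange this, take as objects the words in letters $(X,g,\pm)$. A word stands for the tensor product of the objects $\varphi_g(X)$ or $\varphi_g(X)^*$, and morphisms are those of $\mathcal C$. The dual of a word is the reversed word with opposite signs. An element $h$ acts on letters by $g\mapsto gh$, and on morphisms by $\varphi_h$ conjugated with the coherence isomorphisms. This gives an equivalent $G$-ribbon category.

### Graphs

Let $\Gamma\subset M$ be a ribbon graph, possibly with ends on $\partial M$. Each circle component is required to carry a coupon; if gluing creates a bare circle, we put an identity coupon on it.

Let $\xi$ be a principal $G$-bundle on $M\setminus\Gamma$. A *lift* of an edge or coupon is a section of $\xi$ over its push-off along the framing. A *colouring* assigns to each lift $s$ of an edge an object $X_s$, whose degree is the monodromy of $s$ around the meridian, with $X_{sg}=X_s^g$. It likewise assigns morphisms, equivariantly, to the lifts of coupons.

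These data form a *$G$-graph*. Their restriction to $\partial M$ is a *$G$-surface*: a surface with framed signed marked points, a bundle on their complement, and equivariant colours. We fix this boundary structure as part of $M$, and consider $G$-graphs up to bundle isomorphisms fixed over the boundary. Untwisted graphs and surfaces are ordinary $\mathcal B$-coloured ones.

For a $G$-graph in a cube with ends in standard position, choose a point of $\xi$ over a base point behind the graph. This gives a coloured $G$-graph in the sense of [TV, §5]. We use the following facts from [TV, §9 and Theorem 10.3].

> There is an isotopy-invariant pivotal monoidal functor $F$ from such graphs to $\mathcal C$, sending a coupon to its colour. On untwisted graphs it is the Reshetikhin–Turaev functor of $\mathcal B$. Changing the chosen point of $\xi$ by $g$ replaces $F(\Gamma)$ by $F(\Gamma)^g$.

### Skein relations

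Let $S(M)$ be the $k$-module spanned by admissible $G$-graphs, modulo isotopy and the relations
$$
\sum_j a_j\Gamma_j=0\quad\text{whenever}\quad \sum_j a_jF(\Gamma_j\cap Q)=0. \tag{1}
$$
Here $Q$ is a cube in the interior of $M$. The $\Gamma_j$ and their bundles agree outside $Q$, and this common part is admissible. Graphs with a zero colour count as zero.

The condition in (1) does not depend on the chosen point of $\xi$. The functor $F$ itself satisfies (1) in any smaller cube: move that cube into standard position and use that $F$ is a monoidal functor.

One instance of (1) is *fusion*. It replaces parallel strands by one strand, coloured by their tensor product, between two identity coupons.

The same definition for the trivial group and the category $\mathcal B$ gives $S_{\mathcal B}(M)$. The map $\iota$ equips a graph with the product bundle.

## 3. Handlebodies

Let $H$ be a handlebody of genus $n$ whose boundary is any $G$-surface. Cut $H$ along discs $D_1,\dots,D_n$ to obtain a cube $Q$. Arrange along the middle line of its top face, from left to right, the marked points and then the copies $D_1^-,D_1^+,\dots,D_n^-,D_n^+$ of the discs. The two copies of $D_i$ are glued by the left–right reflection.

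Trivialize the boundary bundle over the part of the top face behind these points and discs. This determines the tensor product $U$ of the marked colours, dualized according to signs. It also gives points $s_i^\pm$ of the bundle over the rear points of $\partial D_i^\pm$. Define $\alpha_i$ by $s_i^-=s_i^+\alpha_i$, and let $\beta_i$ be the monodromy of $s_i^+$ around $\partial D_i^+$.

**Lemma 1.** If $n\ge1$, or if some marked point is projective, then
$$
S(H)\cong\int^{P_1,\dots,P_n}\operatorname{Hom}\Big(\mathbf 1,\;U\otimes\bigotimes_{i=1}^n\big((P_i^{\alpha_i})^*\otimes P_i\big)\Big), \tag{2}
$$
where $P_i$ runs over the projective objects of $\mathcal C_{\beta_i}$. In particular, $\iota$ is an isomorphism for a handlebody of positive genus with untwisted boundary.

*Proof.* A morphism on the right colours the *standard graph*. This graph has one coupon, one edge to each marked point, and one edge coloured $P_i$ over each handle. Its complement deformation retracts onto the punctured boundary, so its bundle is determined. Sliding a coupon over a handle gives the coend relation. We obtain a map $\Phi$ from the coend to $S(H)$, and we construct its inverse $\Psi$.

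Call $\Gamma$ *aligned* if it meets the discs only in edges, transversally, on the middle line, with framing pointing backwards. Call it *full* if moreover every disc meets a projective edge. For full $\Gamma$, let $P_i$ be the tensor product of the colours at $D_i^+$, dualized according to signs. It is projective of degree $\beta_i$, and the corresponding product at $D_i^-$ is $(P_i^{\alpha_i})^*$. Let $\Psi(\Gamma)$ be the class of $F(\Gamma\cap Q)$ in the coend.

A generic isotopy is transverse to the discs except when an extremum or a coupon passes through one. Between these events the intersection points trace framed braids. So aligned graphs that are isotopic are related by isotopies inside $Q$ and by *slides* of a crossing, twist, cup, cap or coupon through a disc. This decomposition changes the isotopy only by a homotopy relative to its ends, which does not affect the transport of the bundle.

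Suppose that a slide relates two full graphs, and that the sliding tangle has value $f$ at $D_i^+$. Its value at $D_i^-$ is then $(f^{\alpha_i})^*$. So the slide changes $F(\Gamma\cap Q)$ by a coend relation and preserves $\Psi$.

For a general aligned admissible graph, push fingers of projective edges along arcs in $Q$ and through the discs until the graph is full. Then apply $\Psi$. Adding a finger to a full graph is an isotopy in $Q$ followed by a slide, so it preserves $\Psi$. Two systems of fingers can be made disjoint and added simultaneously. Hence the result is independent of the fingers.

Fingers can be chosen away from any given slide, and they are carried along by isotopies in $Q$. So $\Psi$ is an isotopy invariant. Given a relation (1), move its cube into $Q$ and choose the fingers outside that cube. This shows that $\Psi$ respects (1).

Clearly $\Psi\Phi=\mathrm{id}$. Given a full graph, fuse the strands at each disc and replace the rest by a single coupon. This shows that $\Phi\Psi=\mathrm{id}$.

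If the boundary is untwisted, then $\alpha_i=\beta_i=1$. The coend (2) is then the same for $\mathcal C$ and for $\mathcal B$, and $\iota$ corresponds to its identity map. ∎

## 4. Proof of Theorem A

Consider a small piece of a projective edge, with colour $P$ for some lift. Let $X$ be as in (S), and let $b$ be a right inverse of $\mathrm{id}_P\otimes\mathrm{ev}_X$. Replace the piece by a coupon $b$ whose two extra legs are joined by an $X$-coloured cap. We call this *budding*. It is an instance of (1) in an arbitrarily small cube, and the degree of the new edge can be any element of $G$.

**Lemma 2.** Let $\Gamma$ be an admissible $G$-graph in a connected manifold $M$. Let $a$ be an embedded arc or based loop disjoint from $\Gamma$, with chosen points of $\xi$ over its two ends. After one budding and an isotopy, transport along $a$ takes the first point to the second. The change can be confined to a neighbourhood of any arc $a'$ that joins a projective edge to an interior point of $a$ and otherwise misses $\Gamma\cup a$.

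*Proof.* Make a bud of degree $g$ at the start of $a'$. Drag its cap along $a'$ and across $a$. Under the inverse isotopy, $a$ becomes the same path with a detour: along $a'$, once around the cap, and back. Transport along $a$ is therefore multiplied by $hg^{\pm1}h^{-1}$, where $h$ and the sign do not depend on $g$. Choose $g$ accordingly. ∎

We now prove Theorem A. We may assume that $M$ is connected.

Let $K\subset M$ be an embedded finite graph, possibly with ends on $\partial M$ away from the marked points. Let $M_K$ be the complement of a thin open regular neighbourhood of $K$. Give $M_K$ the untwisted boundary with the same marked points as $M$. Extension by the product bundle gives maps
$$S(M_K)\to S(M),\qquad S_{\mathcal B}(M_K)\to S_{\mathcal B}(M)$$
that commute with $\iota$.

Call $K$ a *spine* if $M_K$ is a handlebody of positive genus. Spines exist. Take a handle decomposition with one 0-handle and at least one 1-handle, and extend the cocores of the 2-handles to the centres of the 3-handles or to $\partial M$.

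A *gauge* for $\Gamma$ is a spine $K$ disjoint from $\Gamma$, together with a section $s$ of $\xi$ over $K$ that is the unit section on $K\cap\partial M$. The section extends uniquely over the neighbourhood of $K$, so it makes $\Gamma$ a $G$-graph in $M_K$.

**Step 1. Every admissible graph has a gauge after finitely many buddings.**

Choose a spine $K$ disjoint from $\Gamma$. Choose points of $\xi$ over its vertices, using the unit section on $\partial M$. Apply Lemma 2 to each edge of $K$ in turn, with $a'$ avoiding the other edges. The chosen points now extend to a section over $K$. Finally undo the isotopies. This moves $K$ and leaves $\Gamma$ with small buds.

If $Q$ is a cube outside which $\Gamma$ is admissible, the whole construction can be done outside $Q$.

**Step 2. The map $\iota$ is onto, for every $M$.**

By Step 1, each admissible graph is equivalent to one coming from $M_K$ for some spine $K$. By Lemma 1, $\iota$ is onto for $M_K$.

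**Step 3. Comparison of gauges.**

For an admissible graph with a gauge $(K,s)$, let $u(\Gamma,K,s)$ be its image under
$$S(M_K)\xrightarrow{\ \iota^{-1}\ }S_{\mathcal B}(M_K)\longrightarrow S_{\mathcal B}(M).$$
By naturality of $\iota$, this does not depend on the regular neighbourhood. It is therefore unchanged by small perturbations of $K$.

Let $(K',s')$ be a second gauge. Perturb it so that $K\cap K'=\varnothing$. The section $s\sqcup s'$ makes $\Gamma$ a $G$-graph in $M_{K\sqcup K'}$. Apply Step 2 to this manifold. It gives $x\in S_{\mathcal B}(M_{K\sqcup K'})$ with $\Gamma=\iota(x)$. This equality persists in both $M_K$ and $M_{K'}$. So $u(\Gamma,K,s)$ and $u(\Gamma,K',s')$ both equal the image of $x$ in $S_{\mathcal B}(M)$.

We may thus write $u(\Gamma)$ whenever $\Gamma$ has a gauge. This value is invariant under isotopy, since an isotopy carries the gauge along and acts trivially on $S_{\mathcal B}(M)$. It is invariant under budding, since a small bud misses $K$ and is a skein relation in $M_K$.

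**Step 4. The inverse map.**

For any admissible $\Gamma$, put $u(\Gamma)=u(\Gamma')$, where $\Gamma'$ is obtained by budding and has a gauge. Two systems of buds can be placed at distinct points of $\Gamma$ and added simultaneously. By Step 3 they give the same value.

For a relation (1), Step 1 gives buds and a gauge outside $Q$ that work for all the $\Gamma_j$ at once. The relation then holds in $S(M_K)$, so $u$ respects it.

Thus $u$ is a linear map $S(M)\to S_{\mathcal B}(M)$. Using the unit section as a gauge shows that $u\iota=\mathrm{id}$. Together with Step 2, this proves Theorem A. ∎

## 5. Proof of Theorem B

We use two results from [DGGPR, §§2–3] about a finite unimodular ribbon category $\mathcal B$.

**(D1)** Its projective objects carry a non-zero modified trace $\mathrm t$, unique up to a scalar. For projective $P$, the pairing $(x,y)\mapsto \mathrm t(xy)$ between $\operatorname{Hom}(\mathbf 1,P)$ and $\operatorname{Hom}(P,\mathbf 1)$ is perfect.

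**(D2)** Suppose that the stabilization coefficients $\Delta_\pm$ are non-zero (twist non-degeneracy), and choose $\mathcal D$ with $\mathcal D^2=\Delta_+\Delta_-$. If $M$ is surgery on a framed link $L\subset S^3$ of signature $\sigma$, then
$$
Z_{\mathcal B}(M,\Gamma)=\Delta_-^{\sigma}\,\mathcal D^{-\sigma-|L|-1}\,F'(L\cup\Gamma) \tag{3}
$$
is an invariant of admissible $\mathcal B$-coloured graphs in $M$. Here $F'$ evaluates $L$ with the integral of the coend, cuts any projective edge of $\Gamma$, and applies $\mathrm t$.

The cut can be made outside the cube in (1), so $Z_{\mathcal B}(M,-)$ is a linear form on $S_{\mathcal B}(M)$. By Theorem A, its unique extension to $S(M)$ is
$$Z_{\mathcal C}(M,\Gamma)=Z_{\mathcal B}(M,\iota^{-1}\Gamma).$$
Uniqueness implies invariance under diffeomorphisms. For disconnected $M$, take the product over the components.

### Bundles without graphs

Let $\Gamma$ be any $G$-graph in a closed connected $M$, possibly empty. Let $f$ be an endomorphism of a projective object of $\mathcal B$. Let $O_f$ be a small unknot with one coupon $f$, placed in a ball that misses $\Gamma$ and over which $\xi$ is trivialized.

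The function $f\mapsto Z_{\mathcal C}(M,\Gamma\sqcup O_f)$ is linear, cyclic, and compatible with partial traces. By (D1), there is a scalar $\tau_{\mathcal C}(M,\Gamma)$ with
$$Z_{\mathcal C}(M,\Gamma\sqcup O_f)=\tau_{\mathcal C}(M,\Gamma)\,\mathrm t(f).$$

In $S^3$, the $G$-graphs $O_f$ and $O_{f^g}$ are isomorphic. Since $Z_{\mathcal C}(S^3,O_f)=\mathcal D^{-1}\mathrm t(f)$, this gives $\mathrm t(f^g)=\mathrm t(f)$. Hence $\tau_{\mathcal C}$ does not depend on the trivialization. It does not depend on the ball either, since $M\setminus\Gamma$ is connected.

Because $O_f$ can be placed outside any cube, $\tau_{\mathcal C}$ satisfies (1) with no admissibility condition. The empty graph with bundle $\rho$ gives $\tau_{\mathcal C}(M,\rho)$.

### Comparison with Turaev–Virelizier

Let $\mathcal C$ be $G$-modular in the sense of [TV], over any commutative ring. Put $\omega_g=\sum_j\dim(j)\langle j\rangle$ in the fusion algebra, where $j$ runs over the simple objects of $\mathcal C_g$. Take for $\mathrm t$ the ordinary trace. Then (3) is the Reshetikhin–Turaev formula, with $L$ coloured by $\omega_1$.

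Formula (3), with $F$ in place of $F'$, also computes $Z_{\mathcal C}(M,\Gamma)$ for every $G$-graph $\Gamma$ in the exterior of $L$ with untwisted boundary. Indeed, both sides are linear forms on the skein module of the exterior. They agree on untwisted graphs, and these span by Theorem A.

Let $\rho$ be a bundle on $M$, with monodromy $g_i$ around the meridian of $L_i$. Choose simple objects $X_i\in\mathcal C_{g_i}$. Insert a small $X_i$-coloured unknot near the core of the $i$-th surgery solid torus. This multiplies $\tau_{\mathcal C}(M,\rho)$ by $\prod_i\dim X_i$.

Push each unknot across the core, with the orientation that cancels the monodromy of the core, as in Lemma 2. The unknot becomes a meridian of the core, which in $S^3$ is a framed parallel of $L_i$. The bundle is now trivial near the cores, so (3) applies.

Fusing $L_i$ with its parallel colours it by
$$
\langle X_i\rangle\,\omega_1=\sum_{j}\dim(X_i^*\otimes j)\,\langle j\rangle=\dim(X_i)\,\omega_{g_i},
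$$
where $j$ runs over the simple objects of $\mathcal C_{g_i}$. Dividing by $\prod_i\dim X_i$ gives exactly the formula of [TV, §13.1]. ∎

## 6. Proof of Theorem C

### The cobordism category

Objects are $G$-surfaces with a Lagrangian in real first homology. Morphisms are cobordisms with a $G$-graph and an integer weight, up to diffeomorphism relative to the boundary. Weights compose with the Maslov correction of [DGGPR, §4], which depends only on the underlying manifolds and Lagrangians.

A cobordism is *admissible* if each component disjoint from the incoming boundary contains a projective edge. Let $\mathcal A$ be the linear span of this category, modulo the relations (1) for which the part outside the cube is admissible in this sense. These relations are stable under gluing and disjoint union, so $\mathcal A$ is symmetric monoidal.

We use the following result [DGGPR, Theorem 1.1 and §4]; see also [H].

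**(D3)** For modular $\mathcal B$, the universal construction applied to $Z_{\mathcal B}$ gives a symmetric monoidal functor $V_{\mathcal B}$ on admissible $\mathcal B$-coloured cobordisms. If $\Sigma$ bounds a handlebody $H$ of genus $n$, then $V_{\mathcal B}(\Sigma)$ is spanned by admissible graphs in $H$. Its dimension is that of $\operatorname{Hom}(U\otimes\mathcal L_{1,1}^{\otimes n},\mathbf 1)$.

Here $\mathcal L_{1,1}$ is Lyubashenko's coend, which may be computed on projective objects. The functor $V_{\mathcal B}$ satisfies the skein relations because $Z_{\mathcal B}$ does.

Call a surface *projective* if each component has a projective marked point. Let $\mathcal P\subset\mathcal A$ be the full subcategory of untwisted projective surfaces, including $\varnothing$. For $T\in\mathcal P$, the two notions of admissibility agree on cobordisms starting at $T$. Hence
$$
\mathcal A(T,\Sigma)=\bigoplus_{M}S(M)_{\operatorname{Diff}(M,\partial M)}, \tag{4}
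$$
a sum of coinvariants over the weighted cobordisms $M$ between the underlying surfaces.

If $\Sigma$ is untwisted, Theorem A identifies (4) with the corresponding space for $\mathcal B$. This identification respects gluing and disjoint union, because $\iota$ does. So $V_{\mathcal B}$ is a symmetric monoidal functor on $\mathcal P$. Two lemmas let us extend it to $\mathcal A$.

**Lemma 3.** Every projective $G$-surface $\Sigma$ is a retract in $\mathcal A$ of an object of $\mathcal P$. The two morphisms are graphs in $\Sigma\times[0,1]$.

*Proof.* We may assume that $\Sigma$ is connected. Start with the identity cylinder. In its middle level choose a wedge of loops that misses the marked points and whose complement is a disc. By Lemma 2, after budding and isotopy the bundle is trivial over this wedge.

Make the graph transverse to the middle level, keeping the original intersection with a projective edge. Fuse all strands through the disc into one edge. This edge is projective. It has degree 1, because the bundle is trivial near the wedge. So the bundle on the middle level is trivial, and a trivialization makes this level an object of $\mathcal P$. Cutting there factors the identity of $\Sigma$. ∎

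Fix an unmarked point $x\in\Sigma$ and a point of the bundle over it. For $P\in\mathcal B$, let $\Sigma_P$ be $\Sigma$ with $x$ marked and coloured by $P$. This is functorial in $P$. If $x\in\partial M$, write $S(M;P)$ for the corresponding skein module. Fix a projective presentation
$$P_1\to P_0\xrightarrow{\ \varepsilon\ }\mathbf 1\to0 .$$

**Lemma 4.** The sequence $S(M;P_1)\to S(M;P_0)\to S(M)\to0$ is exact.

*Proof.* Given an admissible $\Gamma$, choose a framed arc from $x$ to a projective edge. Transport along the arc determines a lift of that edge; let $R$ be its colour. Choose a right inverse $j:R\to R\otimes P_0$ of $\mathrm{id}_R\otimes\varepsilon$. Insert $j$ as a coupon, and run its $P_0$-leg along the arc to $x$. The resulting graph $\widetilde\Gamma$ maps to $\Gamma$, as one sees by sliding $\varepsilon$ back along the leg.

Given two choices, add both legs and fuse them near $x$. This gives $y\in S(M;P_0\otimes P_0)$ whose images under $\mathrm{id}\otimes\varepsilon$ and $\varepsilon\otimes\mathrm{id}$ are the two versions of $\widetilde\Gamma$. The morphism
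$$\mathrm{id}\otimes\varepsilon-\varepsilon\otimes\mathrm{id}:P_0\otimes P_0\to P_0$$
is killed by $\varepsilon$ and has projective source, so it factors through $P_1$. Thus $\widetilde\Gamma$ is well defined modulo the image of $S(M;P_1)$.

The leg can be chosen outside the cube of any relation (1). We therefore get a linear map from $S(M)$ to the cokernel of the first arrow, right inverse to the map induced by $\varepsilon$. It is also a left inverse: add a second leg to a graph in $S(M;P_0)$ and repeat the argument of the previous paragraph. ∎

### The functor

Define a functor on $\mathcal A$ by
$$V(\Sigma)=\int^{T\in\mathcal P}\mathcal A(T,\Sigma)\otimes V_{\mathcal B}(T).$$
By the Yoneda lemma, $V$ agrees with $V_{\mathcal B}$ on $\mathcal P$. In particular it equals $Z_{\mathcal C}$ on closed manifolds of weight zero.

Direct sums, coinvariants and coends are right exact. So (4) and Lemma 4 give an exact sequence
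$$
V(\Sigma_{P_1})\to V(\Sigma_{P_0})\to V(\Sigma)\to0. \tag{5}
$$

**Monoidality.** Disjoint union gives natural maps $V(\Sigma)\otimes V(\Sigma')\to V(\Sigma\sqcup\Sigma')$, which are associative, unital and symmetric. They are isomorphisms on $\mathcal P$. By Lemma 3 they are isomorphisms for all projective surfaces. The general case follows from (5), by induction on the number of components without a projective marked point.

**State spaces.** Let $\Sigma=\partial H$ be connected and projective. By (D1), the dual of the coend (2) is the space of dinatural families
$$U\otimes\bigotimes_i\big((P_i^{\alpha_i})^*\otimes P_i\big)\to\mathbf 1.$$
Each $\mathcal L_{\alpha,\beta}$ exists as a finite colimit, because $\mathcal C_\beta$ has a projective generator. Tensor products preserve such colimits. Therefore, naturally in the marked colours,
$$
S(H)\cong\operatorname{Hom}\Big(U\otimes\bigotimes_i\mathcal L_{\alpha_i,\beta_i},\mathbf 1\Big)^*. \tag{6}
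$$

Regarding $H$ as a cobordism from $\varnothing$ gives a map $S(H)\to V(\Sigma)$. For $\Sigma\in\mathcal P$, it is a surjection between spaces of equal finite dimension, by (D3) and (6). It commutes with the gluing of cylinders. By Lemma 3 it is therefore an isomorphism for every connected projective $\Sigma$.

The right side of (6) is right exact in $U$. So (5) gives the stated formula for every connected $\Sigma$. All state spaces are thus finite-dimensional.

**Restriction.** For untwisted $\Sigma$, the rule $x\otimes v\mapsto V_{\mathcal B}(x)v$ gives a monoidal natural map $V(\Sigma)\to V_{\mathcal B}(\Sigma)$. For connected $\Sigma$ it is onto by (D3), and the dimensions agree. So it is an isomorphism for all untwisted $\Sigma$. ∎

**Uniqueness.** Let $V'$ be any linear symmetric monoidal functor on $\mathcal A$ that restricts to $V_{\mathcal B}$ and satisfies (5). The rule $x\otimes v\mapsto V'(x)v$ gives a monoidal transformation $V\to V'$. It is invertible on $\mathcal P$, hence everywhere by Lemma 3 and (5).

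In the semisimple case, $\mathcal L_{\alpha,\beta}=\bigoplus_j (j^\alpha)^*\otimes j$ over the simple objects of $\mathcal C_\beta$. We recover the state spaces of [TV, §13.3].

## 7. Proof of Theorem D

Write the crossed module with a right action, so that $\chi(e^g)=g^{-1}\chi(e)g$ and $ef=f\,e^{\chi(f)}$. The category $k[E]$ has the elements of $E$ as objects and only scalar multiples of identities as morphisms. Its tensor product is multiplication, its grading is $\chi$, and $e^*=e^{-1}$. Its duality maps and braiding are identities.

A *$G$-ribbon functor* $J$ is a degree-preserving, $G$-equivariant, pivotal strong monoidal functor that preserves the braiding. By adding the $J_e$ as letters in the strictification of Section 2, we may assume that $J_e^g=J_{e^g}$.

An *$E$-graph* is a $G$-graph coloured in $k[E]$ with identity coupons. Applying $J$ gives a $\mathcal C$-coloured graph $J\Gamma$. In a cube, $F(J\Gamma)$ is the canonical isomorphism between the products of the boundary colours, since this holds for each elementary tangle. Consequently:

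**(R)** Replacing an $E$-graph in a cube by another with the same boundary is a skein relation for $J\Gamma$.

### From maps to graphs

Call a map $\Sigma\to\mathcal X$ *reduced* if discs are given around finitely many framed marked points, and the complement of these discs maps into $\mathcal Y$.

Let $f:M\to\mathcal X$ be reduced on $\partial M$. Consider a ribbon graph $\Gamma$ with a regular neighbourhood meeting $\partial M$ in the marked discs. We say that $\Gamma$ *carries* $f$ if the complement of this neighbourhood maps into $\mathcal Y$.

Such a graph is an $E$-graph. Its bundle is the pull-back of the universal cover of $\mathcal Y$. A lifted edge is coloured by the class of its transverse disc in $\pi_2(\mathcal X,\mathcal Y)$. At each coupon the two products of colours agree, because $f$ extends over a ball around it. In the same way, a reduced surface is a $G$-surface.

**Lemma 5.** Every such $f$ is homotopic, relative to $\partial M$, to a map carried by a graph. The resulting $E$-graph depends only on the relative homotopy class of $f$, up to isotopy and replacements (R).

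*Proof.* We may assume that $M$ is connected. Choose a spine $K$ missing the marked discs. The pair $(\mathcal X,\mathcal Y)$ is 1-connected, so we can deform $f$ to send a neighbourhood of $K$ into $\mathcal Y$. The exterior of the standard graph in $M_K$ deformation retracts onto $\partial M_K$ minus the marked discs. After a further homotopy, this graph carries $f$.

Now let $h$ be a homotopy from $f_0$ to $f_1$, and let $\Gamma_j$ carry $f_j$. Choose $K$ disjoint from the neighbourhoods of both graphs. Deform $h$, relative to its ends and to $\partial M$, so that the tracks of the vertices of $K$ lie in $\mathcal Y$. Each edge $a$ of $K$ then has an obstruction class
$$[h|_{a\times I}]\in\pi_2(\mathcal X,\mathcal Y),\qquad I=[0,1].$$

We can change this class arbitrarily. Take a small ball $D^2\times I$ meeting $a$ in $0\times I$, and deform $f_1$ within $\mathcal Y$ to be constant on it. Let $c:I^2\to\mathcal X$ represent any element of $E$, with $c(s,1)\in\mathcal Y$ and $c$ constant on the other three sides. Continue the homotopy on the ball by
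$$(z,s,t)\longmapsto c\big(s,\,t\lambda(|z|)\big),$$
where $\lambda$ decreases from $1$ near $0$ to $0$ near $1$.

This multiplies the obstruction by $[c]$. It adds to $\Gamma_1$ an unknot inside the ball, which is a replacement (R). We may therefore assume that all obstructions vanish. After a further deformation, $h$ maps a neighbourhood of $K$ into $\mathcal Y$ at all times.

The homotopy now identifies the two bundles near $K$ and on $\partial M_K$. For each cutting disc $D_i$ of $M_K$, it also shows that $f_0|_{D_i}$ and $f_1|_{D_i}$ have the same class in $E$. This class is the product of the colours of the strands of $\Gamma_j$ through $D_i$.

Fuse those strands, inserting an edge coloured $1$ if there are none, and replace the rest of the graph by one coupon. Both graphs become the same standard $E$-graph. ∎

### The theory

For closed connected $M$, put $\tau_{\mathcal C,J}(M,f)=\tau_{\mathcal C}(M,J\Gamma)$. This is well defined by Lemma 5, since $\tau_{\mathcal C}$ satisfies all relations (1).

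To a cobordism $(M,f)$ between reduced surfaces, assign $V(M,J\Gamma)$. The replacements (R) hold in $\mathcal A$ if every component of $M$ meets the incoming boundary. For semisimple $\mathcal C$ they always hold. So the assignment is well defined in the stated range.

Gluing graphs that carry two maps gives a graph that carries the glued map, and likewise for disjoint unions. Identity cylinders are carried by vertical graphs. So the assignment is a symmetric monoidal functor.

Every map from a surface is homotopic to a reduced one, by 1-connectedness of the pair. A homotopy gives an invertible cylinder. Reduced surfaces therefore form an equivalent symmetric monoidal category, and we obtain the HQFT.

Maps into $\mathcal Y$ are carried by the empty graph, which gives the restriction statement. A sphere of class $e$ is represented by one marked point coloured $J_e$, so Theorem C gives its state space. ∎

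## 8. Examples

Let $k=\mathbb C$. Let $A$ be a finite-dimensional unimodular Hopf algebra with a pivot whose square is the distinguished grouplike element. With this pivot, the double $D(A)$ is ribbon [KR], and it is factorizable.

Let $G$ act on $A$ by Hopf automorphisms fixing the pivot. Let $\mathcal C_g$ consist of the finite-dimensional $A$-modules $X$ with natural isomorphisms
$$\gamma_Y:Y\otimes X\to X\otimes Y^g$$
that are multiplicative in the $A$-module $Y$. This is the graded centre construction [TV2]. It gives a pivotal $G$-braided category with pivotal crossing and braiding $\gamma$. Each $\mathcal C_g$ is the module category of a twisted double of dimension $(\dim A)^2$ [V2], so it is finite and non-zero.

**Proposition 6.** If $G$ is perfect, then $\mathcal C$ is finite $G$-modular.

*Proof.* Only self-duality of the twist $\theta$ remains to be checked. For $X\in\mathcal C_g$ put $\theta'_X=(\theta_{(X^g)^*})^*$. We must show that $\theta=\theta'$.

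By [TV, Lemma 4.3], $\theta_{X\otimes Y}$ is the double braiding composed with $\theta_X\otimes\theta_Y$. Dualizing gives the same formula for $\theta'$. So $\eta=\theta'^{-1}\theta$ is a monoidal automorphism of the identity functor. It is trivial on $\mathcal C_1$, which is ribbon.

For non-zero $X\in\mathcal C_g$ and $Y\in\mathcal C_{g^{-1}}$, we get $\eta_X\otimes\eta_Y=\mathrm{id}$ as linear maps. Hence $\eta_X$ is a scalar depending only on $g$. These scalars form a character of $G$, which is trivial because $G$ is perfect. ∎

### A theory for flat $SL_n(\mathbb C)$-bundles

Take $A=\Lambda(W)\rtimes\mathbb Z/2$, with $n=\dim W$ even and positive, and take $G=SL(W)$. The generator of $\mathbb Z/2$ is a pivot with the required property. The $A$-modules are the $\Lambda(W)$-supermodules.

On the odd line, $\gamma$ is the super flip composed with an involution of $X$. This splits $\mathcal C_g$ into two summands.

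Where the involution is $1$, multiplicativity says that $\gamma$ is the flip composed with a $\Lambda(W)$-coaction, that is, a $\Lambda(W^*)$-action. Up to the choice of signs, $A$-linearity becomes
$$w\phi+\phi w=\phi(gw-w),\qquad w\in W,\ \phi\in W^*.$$
Where the involution is $-1$, the parity isomorphism $Y^g\cong Y^{-g}$ gives the same description with $-g$ in place of $g$.

These Clifford algebras are super Morita equivalent to $\Lambda(\mathbb C^{2r})$, with $r=\dim\ker(g\mp1)$. For $r>0$, the centre of $\Lambda(\mathbb C^{2r})\rtimes\mathbb Z/2$ is spanned by the even forms and by the top form times the generator of $\mathbb Z/2$. Its dimension is therefore
$$d(r)=2^{2r-1}+1\quad(r>0),\qquad d(0)=2.$$

The space $\operatorname{Hom}(\mathcal L_{1,g},\mathbf 1)$ is the algebra of endomorphisms of the identity functor of $\mathcal C_g$. So for the torus with monodromies $(1,g)$, Theorem C gives
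$$\dim V(T^2;1,g)=d\big(\dim\ker(g-1)\big)+d\big(\dim\ker(g+1)\big).$$
For $SL_2(\mathbb C)$, this is $11$ for $g=\pm1$, $5$ for non-diagonalizable $g$, and $4$ otherwise.

### A target with non-trivial $\pi_2$

In the setting of Proposition 6, let $E$ be the set of objects of $\mathcal C$ whose underlying $A$-module is the trivial module $k$. It is a group under $\otimes$, with a $G$-action and a degree map $\chi$. The braiding of two such objects is the identity of $k$. So $\chi$ is a crossed module, and the inclusion is a $G$-ribbon functor $J$. Concretely, $E$ consists of the pairs formed by an element $g\in G$ and a grouplike element of $A$ implementing its action.

Take $A=\Lambda(\mathbb C^2)\rtimes\langle\kappa\rangle$, with $\kappa^4=1$, $\kappa w=-w\kappa$ and $\Delta w=w\otimes1+\kappa\otimes w$. This algebra is unimodular, with pivot $\kappa$ and distinguished grouplike element $\kappa^2$.

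For $G=SL_2(\mathbb C)$, the crossed module is $\mathbb Z/4\to SL_2(\mathbb C)$, sending the generator to $-1$. Theorem D gives a non-semisimple HQFT whose target has $\pi_1=PSL_2(\mathbb C)$ and $\pi_2=\mathbb Z/2$. It detects $\pi_2$: the state space of a sphere has dimension 1 for the trivial class and dimension 0 for the other.

## References

- [BCGP] C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, *Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants*, Adv. Math. 301 (2016).
- [BH] J. Brown, B. Haïoun, *Skein categories in non-semisimple settings*, 2024.
- [CGHP] F. Costantino, N. Geer, B. Haïoun, B. Patureau-Mirand, *Graded spherical skein 2+1-G-HQFT and modified Turaev–Viro invariants*, arXiv:2603.23440.
- [CGP1] F. Costantino, N. Geer, B. Patureau-Mirand, *Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories*, arXiv:1202.3553.
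- [CGP2] F. Costantino, N. Geer, B. Patureau-Mirand, *Admissible skein modules*, 2023.
- [CH] N. Carqueville, B. Haake, *2-group symmetries of 3-dimensional defect TQFTs and their gauging*, arXiv:2506.08178.
- [CRS] N. Carqueville, I. Runkel, G. Schaumann, *Line and surface defects in Reshetikhin–Turaev TQFT*, arXiv:1710.10214.
- [DGGPR] M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand, I. Runkel, *3-dimensional TQFTs from non-semisimple modular categories*, arXiv:1912.02063.
- [DMW] M. De Renzi, J. Martel, B. Wang, *Hennings TQFTs for cobordisms decorated with cohomology classes*, arXiv:2402.05103.
- [GHP] N. Geer, N. P. Ha, B. Patureau-Mirand, *Modified graded Hennings invariants from unrolled quantum groups and modified integral*, arXiv:2006.12050.
- [GRW] A. Gainutdinov, I. Runkel, B. Wang, *Crossed-module crossed braided categories*, arXiv:2609.07626.
- [H] B. Haïoun, *Non-semisimple WRT at the boundary of Crane–Yetter*, arXiv:2503.20905.
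- [KR] L. Kauffman, D. Radford, *A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra*, J. Algebra 159 (1993).
- [Ly] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, arXiv:hep-th/9405167.
- [RST] I. Runkel, C. Schweigert, Y. H. Tham, *Excision for spaces of admissible skeins*, 2024.
- [SV1] K. Sözer, A. Virelizier, *Monoidal categories graded by crossed modules and 3-dimensional HQFTs*, Adv. Math. 428 (2023).
- [SV2] K. Sözer, A. Virelizier, *Quantum invariants of flat 2-bundles over 3-manifolds*, arXiv:2605.22405.
- [TV] V. Turaev, A. Virelizier, *Surgery HQFT*, arXiv:1303.1331.
- [TV2] V. Turaev, A. Virelizier, *On the graded center of graded categories*, J. Pure Appl. Algebra 217 (2013).
- [V1] A. Virelizier, *Algèbres de Hopf graduées et fibrés plats sur les 3-variétés*, Ph.D. thesis, 2001.
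- [V2] A. Virelizier, *Graded quantum groups and quasitriangular Hopf group-coalgebras*, Comm. Algebra 33 (2005).
- [W] K. Walker, *TQFTs*, notes, 2006.
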